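\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Normalized solutions of nonlinear Schr\"odinger equations
from the symmetric mountain pass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bartsch and de Valeriola that
\[
-\Delta u-g(u)=\lambda u,\qquad u\in H^1(\R^N),\quad \int_{\R^N}u^2=1,\quad \lambda\in\R,
\]
has infinitely many radial solutions if $N\ge2$ and $g$ is odd, mass supercritical
and Sobolev subcritical. An explicit substitution removes the constraint. It leads to
a functional on $H^1_{\rm rad}(\R^N)$ which satisfies the ordinary Palais--Smale
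condition and all other hypotheses of the classical symmetric mountain pass theorem.
\end{abstract}

\section{Introduction}

Let $N\ge2$. This note is about pairs $(\lambda,u)$ which solve
\begin{equation}\label{problem}
\begin{cases}
-\Delta u-g(u)=\lambda u,\\
u\in H^1(\R^N),\ \int_{\R^N}u^2=1,\ \lambda\in\R .
\end{cases}
\end{equation}
They describe standing waves of prescribed mass for a nonlinear Schr\"odinger
equation. The example to keep in mind is $g(u)=\sum_{i=1}^k|u|^{p_i-2}u$ with all
$p_i$ strictly between $2+\frac4N$ and $2^*$. As usual $2^*=2N/(N-2)$ for $N\ge3$,
and $2^*=\infty$ for $N=2$.

For a single power, \eqref{problem} reduces by scaling to the equation with fixed
$\lambda$ treated in \cite{BL}. In general one looks for critical points of
\[
J(u)=\frac12\int_{\R^N}|\nabla u|^2-\int_{\R^N}G(u),\qquad G(s)=\int_0^sg(t)\,dt,
\]
on $S=\{u\in H^1_{\rm rad}(\R^N):\int_{\R^N}u^2=1\}$. In our range of exponents
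$J|_S$ is unbounded below and violates the Palais--Smale condition.

Jeanjean \cite{Je} found one solution by adding a dilation parameter as a new
variable. This yields special Palais--Smale sequences which satisfy the Pohozaev
identity in the limit. Bartsch and de Valeriola \cite{BdV} obtained infinitely many
solutions by combining this device with a linking argument based on the cohomological
index. A second proof is due to Ikoma and Tanaka \cite{IT}. They develop a deformation
theory on $S$ under a Palais--Smale--Pohozaev condition, and then adapt the proof of
the symmetric mountain pass theorem to $J|_S$. The approaches through the Pohozaev
manifold in \cite{BS,JL} need a monotonicity condition on $g(s)s-2G(s)$ which is not
assumed in \cite{BdV}. The Lagrange formulation of \cite{HT,CGT} has no constraint,
but it too relies on a modified compactness condition and its own deformation lemma.

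We work under the hypotheses of \cite{Je,BdV}:
\begin{itemize}
\item[($H_1$)] $g\in C(\R,\R)$ is odd;
\item[($H_2$)] for some $\alpha,\beta$ with $2+\frac4N<\alpha\le\beta<2^*$ one has
\[
0<\alpha G(s)\le g(s)s\le\beta G(s)\qquad\text{for all }s\ne0 .
\]
\end{itemize}

\begin{theorem}[Bartsch and de Valeriola]\label{main}
Under ($H_1$) and ($H_2$) there are radial solutions $(\lambda_n,\pm u_n)$ of
\eqref{problem} such that $J(u_n)\to\infty$, $\int_{\R^N}|\nabla u_n|^2\to\infty$
and $\lambda_n\to-\infty$.
\end{theorem}

Our proof applies the symmetric mountain pass theorem of Ambrosetti and Rabinowitz, in
its textbook form, to the functional
\[
I(v)=\frac18\|v\|_{H^1}^4-\int_{\R^N}G(u),\qquad\text{where }\
u(x)=r^{N-1}v(r^2x),\quad r=\|v\|_{L^2},
\]
on the whole space $H^1_{\rm rad}(\R^N)$. The function $u$ always lies in $S$, and $I(v)$
equals $J(u)$ plus a penalty term which turns out to vanish at critical points. The
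inequality $\alpha>2+\frac4N$ becomes the Ambrosetti--Rabinowitz condition for $I$, so
every Palais--Smale sequence is bounded. Thus no linking, index theory, deformation
lemma or special Palais--Smale sequence has to be set up. Apart from the mountain pass
theorem we use only the Gagliardo--Nirenberg inequality and the compact embedding of
radial functions.

The substitution is built from the mass preserving dilations used in \cite{Je}. Almost
the same map $v\mapsto u$, with dilation factor $r$ in place of $r^2$, appears in
\cite[Section~2.3]{IT}, where it supplies the boundary values of the minimax classes on
$S$. The way in which we get compactness from the sign of the multiplier goes back to
\cite{Je,BdV}. The new ingredient, as far as we know, is the penalized functional $I$.

\section{Proof of Theorem \ref{main}}

Let $E=H^1_{\rm rad}(\R^N)$ with the norm $\|v\|^2=|\nabla v|_2^2+|v|_2^2$, where
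$|\cdot|_p$ is the $L^p$-norm. Integrals are taken over $\R^N$, and constants $C$ depend
only on $N$, $g$, $\alpha$ and $\beta$. We put
\[
\theta=N(\alpha-2)>4 .
\]
By ($H_2$), $G(s)/s^\alpha$ is nondecreasing and $G(s)/s^\beta$ is nonincreasing for
$s>0$. Hence
\begin{equation}\label{growth}
G(s)\le g(s)s\le C\big(|s|^\alpha+|s|^\beta\big)\qquad\text{for all }s\in\R .
\end{equation}
It follows in the usual way that $u\mapsto\int G(u)$ is of class $C^1$ on $E$. Since $E$
embeds compactly into $L^p(\R^N)$ for $2<p<2^*$, see \cite{St,BL}, it also follows that
$g(u_k)\to g(u)$ in $E^*$ whenever $u_k\rightharpoonup u$ in $E$.

For $r>0$ we define an isomorphism $T_r:E\to E$, with inverse $T_{1/r}$, by
$(T_rh)(x)=r^{N-1}h(r^2x)$. A change of variables gives
\begin{equation}\label{scaling}
\int T_rv\,T_rh=r^{-2}\int vh,\qquad
\int\nabla T_rv\cdot\nabla T_rh=r^2\int\nabla v\cdot\nabla h .
\end{equation}
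In particular $\|T_r\|\le\max\{r,1/r\}$. This bound and the density of radial test
functions show that $(r,h)\mapsto T_rh$ is continuous.

With each $v\in E\setminus\{0\}$ we associate
\[
r=|v|_2,\qquad u=T_rv,\qquad a=\frac{\|v\|^2}{2r^2},
\]
and we keep this notation throughout. By \eqref{scaling} we have $u\in S$ and
$|\nabla u|_2=r|\nabla v|_2$. Now set
\[
\Psi(v)=\int G(u)=r^{-2N}\int G(r^{N-1}v),\qquad\Psi(0)=0,
\]
and $I(v)=\frac18\|v\|^4-\Psi(v)$. The functional $I$ is even, $I(0)=0$, and
\begin{equation}\label{penalty}
I(v)=J(u)+\frac18\big(|\nabla v|_2^2-|v|_2^2\big)^2\qquad\text{for }v\ne0 .
\end{equation}

\begin{lemma}\label{smooth}
$I\in C^1(E,\R)$. For every $v\ne0$ there is $b\in\R$ such that
\begin{equation}\label{derivative}
I'(v)h=\int\big(a\nabla u\cdot\nabla\varphi+bu\varphi-g(u)\varphi\big)
\qquad\text{for all }h\in E,\ \varphi=T_rh .
\end{equation}
Moreover,
\begin{equation}\label{AR}
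\Psi'(v)v=N\int\big(g(u)u-2G(u)\big)\ge\theta\Psi(v)>0 .
\end{equation}
\end{lemma}

\begin{proof}
The expression $r^{-2N}\int G(r^{N-1}v)$ involves no dilation and is a composition of
$C^1$-maps on $E\setminus\{0\}$. We differentiate it, using $r'(v)h=r^{-1}\int vh$, and
change variables. The result is
\begin{equation}\label{Psi'}
\Psi'(v)h=\int\big(g(u)+\kappa u\big)T_rh,\qquad
\kappa=\int\big((N-1)g(u)u-2NG(u)\big).
\end{equation}
Together with \eqref{scaling} this gives \eqref{derivative} with $b=ar^4-\kappa$. The
choice $h=v$ and ($H_2$) give \eqref{AR}.

It remains to consider the origin. Let $0<\|v\|\le1$ and $p\in\{\alpha,\beta\}$. Then
$|\nabla u|_2\le r\|v\|\le1$. Since $|u|_2=1$ and $N(p-2)/2>2$, the
Gagliardo--Nirenberg inequality yields
\[
|u|_p^p\le C|\nabla u|_2^{N(p-2)/2}\le C(r\|v\|)^2 .
\]
As $p>2$, this implies $|u|_p^{p-1}\le Cr\|v\|$. Now \eqref{growth}, \eqref{Psi'} and the
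H\"older and Sobolev inequalities show that $\Psi(v)+|\kappa|\le C(r\|v\|)^2$ and
$|\Psi'(v)h|\le Cr\|v\|\,\|T_rh\|$. Because $r\le\|v\|$ and $r\|T_rh\|\le\|h\|$, we obtain
\begin{equation}\label{origin}
\Psi(v)\le C\|v\|^4,\qquad\|\Psi'(v)\|_{E^*}\le C\|v\|\qquad\text{for }0<\|v\|\le1 .
\end{equation}
Therefore $\Psi'(0)=0$, and $\Psi'$ is continuous at $0$.
\end{proof}

We recall the symmetric mountain pass theorem \cite{AR}, in the version of
\cite[Theorem~9.12]{Ra}. Let $I$ be an even $C^1$-functional on an infinite-dimensional
Banach space $E$, with $I(0)=0$. Then the set of critical values of $I$ is unbounded,
provided that the following conditions hold.
\begin{itemize}
\item[($I_1$)] $\inf_{\|v\|=\rho}I(v)>0$ for some $\rho>0$.
\item[($I_2$)] On each finite-dimensional subspace $V\subset E$ one has $I\le0$ outside
a bounded set.
\item[($PS$)] Every sequence $(v_k)$ with $I(v_k)$ bounded and $I'(v_k)\to0$ has a
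convergent subsequence.
\end{itemize}

\begin{lemma}\label{geometry}
$I$ satisfies ($I_1$) and ($I_2$).
\end{lemma}

\begin{proof}
Let $\|v\|=1$. By \eqref{AR} the function $t\mapsto t^{-\theta}\Psi(tv)$ is nondecreasing
on $(0,\infty)$. For $0<t\le1$ this and \eqref{origin} give
$I(tv)\ge\frac18t^4-Ct^\theta$. For $t\ge1$ and $v\in V$ it gives
$I(tv)\le\frac18t^4-mt^\theta$, where $m>0$ is the minimum of $\Psi$ on the unit sphere
of $V$. Both claims follow because $\theta>4$.
\end{proof}

The next lemma is the classical Pohozaev identity, cf.\ \cite{BL}. For radial functions
its proof takes only a few lines, so we include it.

\begin{lemma}\label{pohozaev}
Let $a>0$ and $b\in\R$ be arbitrary, and let $w\in E\setminus\{0\}$ satisfy
$-a\Delta w+bw=g(w)$ in $E^*$. Then
\begin{align}
2a|\nabla w|_2^2&=N\int\big(g(w)w-2G(w)\big),\label{P1}\\
2b|w|_2^2&\ge\big(2N-(N-2)\beta\big)\int G(w)>0 .\label{P2}
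\end{align}
\end{lemma}

\begin{proof}
As a function of $t=|x|$, $w$ is continuous on $(0,\infty)$ and solves
$-a(t^{N-1}w')'=t^{N-1}(g(w)-bw)$ in the sense of distributions. Hence
$w\in C^2(0,\infty)$, and $Q(t)=t^N\big(aw'^2-bw^2+2G(w)\big)$ satisfies
\[
Q'(t)=t^{N-1}\big(2NG(w)-Nbw^2-(N-2)aw'^2\big).
\]
Since $Q'$ is integrable on $(0,\infty)$, $Q$ has limits at $0$ and at $\infty$. Since
$Q(t)/t$ is integrable as well, both limits vanish. Thus $Q'$ has integral zero, that is,
\[
(N-2)a|\nabla w|_2^2+Nb|w|_2^2=2N\int G(w).
\]
Testing the equation with $w$ gives $a|\nabla w|_2^2+b|w|_2^2=\int g(w)w$. Solving these
two linear equations, we find \eqref{P1} and
$2b|w|_2^2=\int\big(2NG(w)-(N-2)g(w)w\big)$. The latter implies \eqref{P2} by ($H_2$).
\end{proof}

\begin{lemma}\label{critical}
If $v\ne0$ is a critical point of $I$, then $(-b,u)$ solves \eqref{problem} and
$J(u)=I(v)$.
\end{lemma}

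\begin{proof}
By \eqref{derivative} we have $-a\Delta u+bu=g(u)$ in $E^*$. All terms are radial, so the
equation also holds in $H^{-1}(\R^N)$. From \eqref{P1}, \eqref{AR} and $I'(v)v=0$ we get
\[
\|v\|^2|\nabla v|_2^2=2a|\nabla u|_2^2=\Psi'(v)v=\frac12\|v\|^4 .
\]
Hence $|\nabla v|_2=|v|_2$. This means that $a=1$ and, by \eqref{penalty}, that
$I(v)=J(u)$.
\end{proof}

\begin{lemma}\label{PS}
$I$ satisfies ($PS$).
\end{lemma}

\begin{proof}
Suppose that $I(v_k)$ is bounded and $I'(v_k)\to0$. We pass to subsequences without
further mention. By \eqref{AR},
\begin{equation}\label{bounded}
\theta I(v)-I'(v)v\ge\frac{\theta-4}{8}\|v\|^4\qquad\text{for all }v\in E .
\end{equation}
So $(v_k)$ is bounded, and $\|v_k\|\to\ell$. If $\ell=0$ we are done. Assume $\ell>0$, and
let $r_k,u_k,a_k,b_k$ be the quantities associated with $v_k$. We have $r_k\to\bar r\ge0$.
Since $|u_k|_2=1$ and $|\nabla u_k|_2\le r_k\|v_k\|$, we also have
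$u_k\rightharpoonup w$ in $E$, hence $g(u_k)\to g(w)$ in $E^*$. Now \eqref{AR} and
$I'(v_k)v_k\to0$ give
\[
N\int g(w)w=\lim_{k\to\infty}N\int g(u_k)u_k
\ge\lim_{k\to\infty}\Psi'(v_k)v_k=\frac{\ell^4}{2}>0 .
\]
Thus $w\ne0$, and $0<|\nabla w|_2\le\bar r\ell$ shows that $\bar r>0$.

Consequently $a_k\to\bar a=\ell^2/(2\bar r^2)>0$, and the operators $T_{1/r_k}$ are
uniformly bounded. Therefore \eqref{derivative} implies
\[
-a_k\Delta u_k+b_ku_k-g(u_k)\to0\qquad\text{in }E^* .
\]
Testing with $u_k\in S$ we see that $(b_k)$ is bounded, so $b_k\to\bar b$ and
\begin{equation}\label{limit}
-\bar a\Delta u_k+\bar bu_k\to g(w)\qquad\text{in }E^* .
\end{equation}
The weak limit $w$ then solves $-\bar a\Delta w+\bar bw=g(w)$, and \eqref{P2} yields
$\bar b>0$. Hence $-\bar a\Delta+\bar b:E\to E^*$ is an isomorphism, and \eqref{limit}
gives $u_k\to w$ in $E$. Finally, $v_k=T_{1/r_k}u_k\to T_{1/\bar r}w$ in $E$.
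\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{smooth}, \ref{geometry} and~\ref{PS} allow us to apply the symmetric mountain
pass theorem. All critical values are nonnegative by \eqref{bounded}, so there are critical
points $v_n\ne0$ with $I(v_n)\to\infty$. Lemma~\ref{critical} turns them into radial
solutions $(\lambda_n,u_n)$ of \eqref{problem} with
\[
\frac12|\nabla u_n|_2^2\ge J(u_n)=I(v_n)\to\infty .
\]
By \eqref{P1} and ($H_2$) it follows that $\int G(u_n)\to\infty$, and then
$\lambda_n\to-\infty$ by \eqref{P2}. Since $g$ is odd, $(\lambda_n,-u_n)$ is a solution too.
\end{proof}

\end{document}
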